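\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A short proof of Morita cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every algebra with artinian center is Morita
cancellative. The same argument gives derived cancellation.
\end{abstract}

\maketitle

\section*{Introduction}

An algebra $A$ over a field $\Bbbk$ is {\it cancellative} if $A[t]\cong B[s]$
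forces $A\cong B$. Abhyankar-Eakin-Heinzer proved in 1972 that affine
commutative domains of dimension one have this property \cite{AEH}, and in
the same year Hochster found a commutative algebra without it \cite{Ho}. The
question for polynomial rings is the Zariski Cancellation Problem. The study
of noncommutative coefficient rings goes back to Coleman-Enochs \cite{CE} and
Brewer-Rutter \cite{BR}, and was revived by Bell-Zhang \cite{BZ}; see
\cite{HTW} for a survey.

Lu-Wu-Zhang \cite{LuWZ} posed the problem for module categories. Let $M(A)$
be the category of right $A$-modules and $D(A)$ its derived category. We write
$A\sim B$ when $M(A)$ and $M(B)$ are equivalent, and we abbreviate
$A[t_1,\dots,t_n]$ to $A[\ut]$ and $B[s_1,\dots,s_n]$ to $B[\us]$.

\begin{definition}\cite{LuWZ}
\label{def0.1}
An algebra $A$ is {\it strongly Morita cancellative} if, for every $n\geq 1$
and every algebra $B$,
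$$A[\ut]\sim B[\us]\quad\text{implies}\quad A\sim B.$$
Using triangulated equivalences of derived categories, or algebra
isomorphisms, in place of $\sim$ defines {\it strongly derived cancellative}
and {\it strongly cancellative} algebras. The word ``strongly'' is dropped
when only $n=1$ is required.
\end{definition}

The main theorem of Lu-Wu-Zhang \cite[Theorem 0.3 and Corollary 4.3]{LuWZ}
is the next statement under the extra hypothesis that $A$ is strongly Hopfian,
meaning that surjective endomorphisms of the algebras $A[\ut]$ are injective.
That hypothesis was later removed by Tang-Zhang-Zhao
\cite[Corollary 0.6]{TZZ}. Our aim is a simpler proof.

\begin{theorem}
\label{thm0.2}
Every algebra with artinian center is strongly Morita cancellative.
\end{theorem}

This contains \cite[Theorem 0.4]{LuWZ}, and in particular it applies to all
finite dimensional algebras.

Both earlier proofs identify the centers of $A[\ut]$ and $B[\us]$ and then
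show that the variables of one side are polynomial variables over the
coefficient algebra of the other. One has to prove that they generate (this is
called detectability) and that they satisfy no relation. In \cite{LuWZ},
generation is imported from \cite[Theorem 4.1]{LeWZ} and relations are excluded
by the Hopfian hypothesis. The proof in \cite{TZZ}, which is the closest to
ours, rests on three results of Brewer-Rutter: the retractability of von
Neumann regular rings \cite[Theorem 2]{BR}, the lifting of generators modulo
the nilradical \cite[Theorem 1]{BR}, and the algebraic independence of $n$
generators of a polynomial ring in $n$ variables \cite[Lemma 1]{BR}.

We prove neither generation nor independence. It is enough that $\ut$ and
$\us$ generate the same {\it ideal} of the center. A translation of $\ut$
gives one inclusion, and the other follows by symmetry. To find the
translation we use two classical devices, already present in
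\cite{BR,CE,EK}: units in a polynomial ring over a domain are constant, and a
nilpotent ideal can be removed by iteration. The translation and symmetry step
is what replaces the rest of the earlier arguments. The complete proof consists
of Lemmas \ref{lem1.1} and \ref{lem2.1}, and quotes only textbook facts on
noetherian and artinian rings.

Our second aim is to show that the other general theorems of \cite{LuWZ} also
have direct proofs. The following are \cite[Theorems 0.5 and 0.6]{LuWZ}. We
obtain them without higher derivations or Makar-Limanov invariants.

\begin{theorem}
\label{thm0.3}
The following algebras are strongly Morita cancellative.
\begin{enumerate}
\item[(1)] Path algebras of finite quivers.
\item[(2)] Affine prime algebras of GK-dimension one, when $\Bbbk$ is
algebraically closed.
\end{enumerate}
\end{theorem}

Finally, the equality of ideals can be combined with Rickard's base change
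theorem. Part (1) below is not in \cite{LuWZ}. Part (2) is
\cite[Theorem 0.7 and Corollary 7.2]{LuWZ} without the assumption that the
spectrum is connected.

\begin{theorem}
\label{thm0.4}
\begin{enumerate}
\item[(1)] Every algebra with artinian center is strongly derived cancellative.
\item[(2)] For a commutative algebra, being {\rm(}strongly{\rm)} cancellative,
{\rm(}strongly{\rm)} Morita cancellative and {\rm(}strongly{\rm)} derived
cancellative are equivalent.
\end{enumerate}
\end{theorem}

Section 1 fixes notation and records the one fact from Morita theory that we
need. Theorem \ref{thm0.2} is proved in Section 2. Sections 3 and 4, on which
that proof does not depend, treat Theorems \ref{thm0.3} and \ref{thm0.4}.
Section 5 has two comments.

\section{Preliminaries}

Algebras are unital, and algebra maps and equivalences are $\Bbbk$-linear.
The field plays no role in Sections 1 and 2, which apply equally to arbitrary
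rings and arbitrary equivalences. The following lemma is standard.

\begin{lemma}
\label{lem1.1}
An equivalence $M(\Lambda)\to M(\Gamma)$ identifies the centers of $\Lambda$
and $\Gamma$ with one ring $R$, in such a way that
$\Lambda\otimes_R S\sim\Gamma\otimes_R S$ for every commutative $R$-algebra $S$.
\end{lemma}

\begin{proof}
The center of $\Lambda$ is the endomorphism ring of the identity functor of
$M(\Lambda)$. So the equivalence identifies the two centers, and it is then
$R$-linear. A module over $\Lambda\otimes_R S$ is a $\Lambda$-module $X$ with an
$R$-algebra map $S\to\End_\Lambda(X)$, and a morphism of such modules is a
$\Lambda$-linear map commuting with $S$. An $R$-linear equivalence preserves
this description.
\end{proof}

Suppose that $A[\ut]\sim B[\us]$. Throughout, $Z$ and $W$ denote the centers of
$A$ and $B$. The centers of $A[\ut]$ and $B[\us]$ are $Z[\ut]$ and $W[\us]$,
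so Lemma \ref{lem1.1} allows us to write
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
R=Z[\ut]=W[\us].
\end{equation}
Since $A[\ut]=A\otimes_Z R$ and $B[\us]=B\otimes_W R$, it also gives
\begin{equation}
\label{E1.1.2}\tag{E1.1.2}
A\otimes_Z S\sim B\otimes_W S\qquad\text{for every commutative $R$-algebra $S$.}
\end{equation}
We write $(\ut)$ and $(\us)$ for the ideals of $R$ generated by the two sets of
variables. To {\it translate} $\ut$ is to replace each $t_i$ by $t_i-c_i$ with
$c_i\in Z$. The new elements are again polynomial variables over $Z$ and over $A$.

\section{Proof of Theorem \ref{thm0.2}}

\begin{lemma}
\label{lem2.1}
Let $R=Z[t_1,\dots,t_n]=W[s_1,\dots,s_n]$ be a commutative ring, with $Z$
artinian. Then $(\ut)=(\us)$ after a translation of $\ut$.
\end{lemma}

\begin{proof}
The ring $R$ is noetherian of Krull dimension $n$. Hence $W\cong R/(\us)$ is
noetherian with $\dim W+n=n$. So $W$ is artinian, and the hypotheses are
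symmetric in $Z$ and $W$.

For a prime ideal $\fp$ of $Z$, the image of $W$ in $(Z/\fp)[\ut]$ is an
artinian domain. It is therefore a field, and so consists of constants. Thus
the nonconstant coefficients of any element of $W$ lie in the nilradical $\fn$
of $Z$, and
$$R=W+(\us)=Z+(\us)+\fn R.$$
The $Z$-module $N=R/(Z+(\us))$ then satisfies $N=\fn N$. As $\fn$ is
nilpotent, $N=0$, that is,
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
R=Z+(\us).
\end{equation}

By \eqref{E2.1.1} we can translate $\ut$ so that $(\ut)\subseteq(\us)$. For
these new variables, \eqref{E2.1.1} with the two sides exchanged reads
$R=W+(\ut)$. Choose $d_i\in W$ with $s_i-d_i\in(\ut)\subseteq(\us)$. Then
$d_i\in W\cap(\us)=0$, so $s_i\in(\ut)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Let $A[\ut]\sim B[\us]$ with $Z$ artinian. By Lemma \ref{lem2.1} we may assume
that $(\ut)=(\us)$. For $S=R/(\ut)=R/(\us)$, the two sides of \eqref{E1.1.2} are
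$A$ and $B$.
\end{proof}

\section{Proof of Theorem \ref{thm0.3}}

We keep the notation of Section 1. Taking $S=R/(\us)\cong W$ in \eqref{E1.1.2}
gives
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
B\sim A\otimes_Z W,
\end{equation}
where $Z$ acts on $W$ through $Z\to R\to R/(\us)$. In particular, $A\sim B$ if
$Z=W$ as subrings of $R$.

Like \cite{LeWZ,LuWZ}, we use three classical theorems.
\begin{enumerate}
\item[(a)] \cite[Theorem 3.3]{AEH} Let $Z$ be a commutative domain of
transcendence degree one over $\Bbbk$, with $\Bbbk$ algebraically closed in $Z$.
If $Z[\ut]=W[\us]$, then either $Z=W$, or both $Z$ and $W$ are polynomial rings
in one variable over $\Bbbk$.
\item[(b)] \cite{SW} An affine prime algebra of GK-dimension one is a finitely
generated module over its center, which is an affine domain of dimension one.
\item[(c)] (Tsen) If $\Bbbk$ is algebraically closed, every finite dimensional
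central simple $\Bbbk(x)$-algebra is a matrix algebra over $\Bbbk(x)$.
\end{enumerate}

Both parts of Theorem \ref{thm0.3} reduce to the next proposition. The idea of
following the non-simple fibers through a Morita equivalence is taken from
\cite{LuWZ}, where it appears as the ${\mathcal P}$-discriminant.

\begin{proposition}
\label{pro3.1}
Let $A$ be a $\Bbbk[x]$-subalgebra of $M_r(\Bbbk[x])$ of rank $r^2$ over
$\Bbbk[x]$. Then $A$ is strongly Morita cancellative.
\end{proposition}

\begin{proof}
Let $A[\ut]\sim B[\us]$. Since $A$ spans $M_r(\Bbbk(x))$, its center is
$Z=\Bbbk[x]$. By (a), $W=\Bbbk[y]$ for some $y$. If $A=M_r(Z)$, then
\eqref{E3.0.1} gives $B\sim M_r(W)\cong A$. So assume that $A\neq M_r(Z)$.
We show that $Z=W$.

The $Z$-module $A$ is free. Let $\delta(x)$ be the determinant of the inclusion
$A\to M_r(Z)$ with respect to some $Z$-bases; it is a nonconstant polynomial.
Let $K$ be the algebraic closure of $\Bbbk$, and regard the algebra maps
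$\chi:R\to K$ as the points of the affine space with coordinate ring
$K[x,\ut]=K[y,\us]$. Each $\chi$ gives a unital map $A\otimes_Z K\to M_r(K)$
between $K$-algebras of dimension $r^2$. The source is simple exactly when this
map is bijective, that is, when $\delta(\chi(x))\neq0$.

Simplicity is a Morita invariant, and $A\otimes_Z K\sim B\otimes_W K$ by
\eqref{E1.1.2}. The latter algebra depends only on $\chi(y)$. Hence the
nonempty zero set of $\delta(x)$ contains a whole hyperplane $y=b$, and $y-b$
divides $\delta(x)$. By unique factorization, $y-b=\lambda(x-a)$ for some
$a\in K$ and $\lambda\in K^\times$. Since $y\in\Bbbk[x,\ut]$, it is a polynomial
of degree one in $x$ over $\Bbbk$. Thus $Z=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Let $A[\ut]\sim B[\us]$.

(1) Let $A=\Bbbk Q$. A central idempotent $e$ of $A$ lies in $W$, because
idempotents of $W[\us]$ are constant. Taking $S=R/(1-e)R$ in \eqref{E1.1.2}
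gives $(eA)[\ut]\sim(eB)[\us]$. So we may assume that $Q$ is connected. The
center $Z$ is graded by path length, and its degree zero part is $\Bbbk$. If
$Z=\Bbbk$, then Theorem \ref{thm0.2} applies.

Otherwise $Q$ is an oriented cycle. This is known \cite[Lemma 4.4]{LeWZ}, and
we recall the reason. Take a nonzero homogeneous $z\in Z$ of positive degree.
Then $z=\sum_i z_i$, where $z_i$ is a combination of closed paths at the vertex
$i$. Writing paths from left to right, we have $z_i\alpha=\alpha z_j$ for each
arrow $\alpha:i\to j$. By connectedness every $z_i$ is nonzero. The same
equation shows that all paths in $z_i$ begin with $\alpha$ and all paths in
$z_j$ end with $\alpha$. So exactly one arrow leaves and exactly one arrow enters
each vertex.

Number the vertices $1,\dots,r$ along the cycle. Send the vertex $i$ to the
matrix unit $e_{ii}$, the arrow $i\to i+1$ to $e_{i,i+1}$ for $i<r$, and the
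arrow $r\to1$ to $xe_{r1}$. This identifies $A$ with the algebra of matrices in
$M_r(\Bbbk[x])$ that are upper triangular modulo $x$. Proposition \ref{pro3.1}
applies.

(2) By (a) and (b), either $Z=W$, and we are done, or $Z=\Bbbk[x]$. In the
second case the prime algebra $A$ embeds in $A\otimes_Z\Bbbk(x)$, which is finite
dimensional and central simple, and hence is $M_r(\Bbbk(x))$ by (c). The
$Z$-submodule $L=A\cdot Z^r$ of $\Bbbk(x)^r$ is finitely generated, so it is free
of rank $r$. Thus $A$ is a subalgebra of rank $r^2$ of $\End_Z(L)\cong M_r(Z)$,
and Proposition \ref{pro3.1} applies.
\end{proof}

\section{Proof of Theorem \ref{thm0.4}}

In place of Lemma \ref{lem1.1} we use the following results of Rickard.
\begin{enumerate}
\item[(d)] \cite{Ri1,Ri2}, see also \cite{Ke}. The categories $D(\Lambda)$ and
$D(\Gamma)$ are equivalent if and only if there is a tilting complex $T$ over
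$\Lambda$ with endomorphism algebra $\Gamma$. The action on $T$ then identifies
the center $R$ of $\Lambda$ with the center of $\Gamma$.
\item[(e)] \cite[Theorem 2.1]{Ri2} In this situation, let $S$ be a commutative
$R$-algebra with $\Tor^R_i(\Lambda,S)=\Tor^R_i(\Gamma,S)=0$ for all $i>0$. Then
$T\otimes_R S$ is a tilting complex over $\Lambda\otimes_R S$ with endomorphism
algebra $\Gamma\otimes_R S$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
Suppose that $D(A[\ut])\cong D(B[\us])$. By (d) we again have \eqref{E1.1.1}.
Put $S=R/(\us)$. The sequence $\us$ is regular on both $R$ and $B[\us]$, so the
Koszul complex shows that $\Tor^R_i(B[\us],S)=0$ for $i>0$. By (d) and (e),
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
D(A\otimes_Z S)\cong D(B)\quad\text{if $\Tor^R_i(A[\ut],S)=0$ for all $i>0$.}
\end{equation}

(1) By Lemma \ref{lem2.1} we may assume that $S=R/(\ut)$. The Koszul complex on
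$\ut$ gives the vanishing needed in \eqref{E4.0.1}, and $A\otimes_Z S=A$.

(2) Let $A=Z$ be commutative, and fix $n$. Suppose that $Z$ is cancellative for
$n$ variables. If $Z[\ut]$ is Morita or derived equivalent to $B[\us]$, then
\eqref{E1.1.1} gives $W\cong Z$. In the Morita case $B\sim W$ by \eqref{E3.0.1}.
In the derived case $A[\ut]=R$ is flat over $R$, so $D(B)\cong D(W)$ by
\eqref{E4.0.1}.

Conversely, suppose that $Z$ is Morita or derived cancellative for $n$
variables, and let $Z[\ut]\cong B[\us]$. Then $B$ is commutative and is Morita
or derived equivalent to $Z$. Comparing centers gives $B\cong Z$.
\end{proof}

\section{Comments and examples}

The first comment explains why Lemma \ref{lem2.1} compares ideals and not
coefficient rings.

\begin{example}
The following example is from \cite[Example 3.3]{LeWZ}. Let
$Z=\Bbbk[x,y]/(x,y)^2$, let $s=t$, and let $W$ be the subalgebra of $Z[t]$
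generated by $x$ and $y+tx$. Then $Z[t]=W[s]$ and $(t)=(s)$, although $Z\neq W$.
\end{example}

\begin{remark}
Lemma \ref{lem2.1} holds for every $Z$ of Krull dimension zero, with two
changes to the proof. First, a chain of primes in $R$ lies over a single prime
of $Z$, so $\dim W+n\leq\dim R=n$ and $\dim W=0$. A zero-dimensional domain is a
field, so we obtain $R=Z+(\us)+\fn R$ as before. Second, $\fn$ need not be
nilpotent. However, the $t_i$ all lie in $Z+(\us)+\fn_0R$ for some finitely
generated, hence nilpotent, ideal $\fn_0\subseteq\fn$. This sum is a subring
containing $Z$ and $\ut$, so it equals $R$, and we continue with $\fn_0$ in place
of $\fn$.

Consequently Theorems \ref{thm0.2} and \ref{thm0.4}(1) hold whenever the center
has Krull dimension zero. For Morita cancellation this recovers
\cite[Corollary 0.6(2)]{TZZ}.
\end{remark}

\end{document}
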